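\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notn}[equation]{Notation}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KK}{\mathrm{KK}}
\DeclareMathOperator{\im}{Im}

\title[The relative Hanke--Schick theorem via the double]{The relative higher index and the double:\\ A short proof of the relative Hanke--Schick theorem}
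\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kubota's theorem that a compact spin manifold with boundary has non-zero Chang--Weinberger--Yu relative higher index if it has infinite stably relative C*-K-area. A flat stably relative bundle determines a loop of $\ast$-homomorphisms on the mapping cone of the group C*-algebras. After a stabilization, this loop sends the relative Mishchenko class to the exponential of a clutched bundle on the double. This observation replaces the computations of Kasparov products in the original proof.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $M$ be a compact spin manifold with boundary $N$, and let $\phi \colon \Lambda \to \Gamma$ be the homomorphism $\pi_1(N) \to \pi_1(M)$. Chang, Weinberger and Yu \cite{CWY} attach to $M$ a relative higher index $\mu^{\Gamma,\Lambda}([M,N]) \in \K_*(C^*(\Gamma,\Lambda))$. The subject of this paper is the relative Hanke--Schick theorem of Kubota \cite[Theorem 3.5]{KubII}. It states that this index is non-zero if $M$ has infinite stably relative C*-K-area, and that even $\mu^{\Gamma,\phi(\Lambda)}([M,N])$ is non-zero if $M$ has infinite relative C*-K-area. We reprove both statements, for any K-homology class of a pair of connected finite CW-complexes (Theorem \ref{thm:main}).

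The use of almost flat bundles in index theory goes back to Gromov--Lawson \cite{GL} and Connes--Gromov--Moscovici \cite{CGM}, and K-area is due to Gromov \cite{Gro}. For closed manifolds, the link with the higher index was found by Hanke and Schick \cite{HS1,HS2}; see also \cite[Theorem 3.9]{Han}. Their argument has two steps. First, a sequence of flatter and flatter bundles over C*-algebras $A_n$ is a flat bundle over $\prod A_n/\bigoplus A_n$. Second, the monodromy $\pi$ of a flat bundle $E_\pi$ is a $\ast$-homomorphism on $C^*\Gamma$ which carries the Mishchenko bundle to $E_\pi$. Hence
\begin{equation}\label{eq:closed}
\langle [E_\pi],\xi\rangle=\pi_*\mu^\Gamma(\xi)
\end{equation}
by naturality of the index pairing.

In the presence of a boundary, the difficulty lies in the second step. Kubota's counterpart of \eqref{eq:closed} is \cite[Theorem 3.3]{KubII}. He encodes the monodromy in a Kasparov bimodule over the mapping cone $C\phi$, and computes two Kasparov products by a criterion from \cite[Lemma A.2]{KubI}. The resulting cycles live on different spaces, and he compares them through an explicit deformation of those spaces. His second, quantitative, argument \cite[Subsection 4.3]{KubII} rests on the same deformation. We know of no other proof.

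Our point is that the second step is still a matter of naturality. The monodromy of a flat stably relative bundle gives a $\ast$-homomorphism $\Pi$ from $C\phi$ to an algebra of loops. The relative Mishchenko class is an exponential, so its image under $\Pi$ has the form $\exp(2\pi i h)$ for a self-adjoint function $h$ on $M\times[-1,1]$. The boundary of this cylinder is the double of $M$. After a stabilization and a linear homotopy, $h$ restricts there to the projection onto the bundle clutched from the given relative bundle. So $\exp(2\pi ih)$ is the textbook formula for the boundary map of K-theory, applied to that bundle. This gives the relative version of \eqref{eq:closed} (Theorem \ref{thm:flat}). No Kasparov product is computed, and ordinary monodromy suffices in place of the almost monodromy correspondence of \cite{KubAM}.

Several ingredients are borrowed. The first step is that of Hanke and Schick, applied to transition functions as in \cite{KubII}. The definitions are Kubota's, as is the exponential form of the relative Mishchenko class \cite[Lemma 2.5]{KubII}, which we rederive. The pieces from which $\Pi$ is assembled, including a path from $u\oplus u^*$ to $1$, occur in the pair of maps used in \cite[Subsection 4.3]{KubII}. The description of relative K-theory by the double is that of Atiyah--Bott--Shapiro \cite{ABS}. What we add is closing the pieces up to a single loop and identifying the result by Lemma \ref{lem:double}. The codimension $2$ obstruction, the quantitative index formula and the dual problem, also studied in \cite{KubII}, are not treated here.

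\begin{notn}
The following conventions are in force.
\begin{itemize}
\item Group C*-algebras are maximal. For $\phi\colon\Lambda\to\Gamma$ we put
\[ C\phi:=\{(a,b)\in C^*\Lambda\oplus C([0,1],C^*\Gamma)\mid b_0=\phi(a),\ b_1=0\} \]
and $C^*(\Gamma,\Lambda):=SC\phi$, so that $\K_j(C^*(\Gamma,\Lambda))=\K_{j+1}(C\phi)$.
\item $A$ is a unital C*-algebra, and $P$, $Q$ and the fibers of all bundles are finitely generated projective Hilbert $A$-modules. We view $\bB(P)$ as a corner of some $\bM_m(A)$. In this way K-theory classes with coefficients in $\bB(P)$ give classes with coefficients in $A$.
\item For a self-adjoint element $h$, we put $\ee(h):=\exp(2\pi ih)$.
\item The circle $\bT$ is $[-1,1]$ with its endpoints identified.
\item A sign $\pm$ depends only on degrees and on orientation conventions.
\end{itemize}
\end{notn}

\section{Preliminaries}
This section collects the definitions that enter the theorem. Let $(X,Y)$ be a pair of non-empty connected finite CW-complexes. We attach a collar and write
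\[ Z:=X\cup_Y (Y\times[0,2]),\qquad \partial Z:=Y\times\{2\},\qquad Z^\circ:=Z\setminus\partial Z. \]
Functions and bundles on $X$, or on $Y$, are extended constantly along the collar, and $\partial Z$ is identified with $Y$. We fix a finite good open cover $\cU=\{U_\alpha\}_{\alpha\in I}$ of $X$ which restricts to a good cover of $Y$. We also fix continuous functions $\eta_\alpha\geq0$, supported in $U_\alpha$, with $\sum\eta_\alpha^2=1$.

\subsection{Relative K-theory}
Put $\K^0(X,Y;A):=\K_0(C_0(Z^\circ)\otimes A)$. A class $\xi\in\K_j(X,Y)=\KK_j(C_0(Z^\circ),\bC)$ defines the index pairing
\[ \langle\,\cdot\,,\xi\rangle\colon\K_i(C_0(Z^\circ)\otimes B)\to\K_{i+j}(B), \]
which is natural in the C*-algebra $B$. Let
\[ \omega\colon\K_{i+1}(C(\bT)\otimes B)\cong\K_{i+1}(B)\oplus\K_i(B)\to\K_i(B) \]
be the projection which kills constant loops and inverts the Bott map. It is the pairing with the fundamental class of $\bT$, so it commutes with $\langle\,\cdot\,,\xi\rangle$ up to sign. See \cite[Sections 9, 17 and 18]{Bla} for these standard facts; they pass from separable to general $B$ by continuity of K-theory.

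The \emph{double} of $Z$ is the subspace
\[ D:=(Z\times\{-1,1\})\cup(\partial Z\times[-1,1]) \]
of $Z\times[-1,1]$. Let $\pr\colon D\to Z$ be the projection. The open subset $Z^\circ\times\{-1\}$ of $D$ gives a split injection $\iota\colon\K^0(X,Y;A)\to\K_0(C(D)\otimes A)$. Two bundles $E_1,E_2$ on $Z$ and an isomorphism $u\colon E_1|_{\partial Z}\to E_2|_{\partial Z}$ clutch to a bundle $E_1\cup_uE_2$ on $D$, with $E_1$ on $Z\times\{-1\}$. As in \cite[Section 9]{ABS}, their difference class $[E_1,E_2,u]\in\K^0(X,Y;A)$ is determined by
\begin{equation}\label{eq:diff}
\iota[E_1,E_2,u]=[E_1\cup_uE_2]-[\pr^*E_2].
\end{equation}

A \emph{stably relative bundle} $(E_1,E_2,E_0,u)$ consists of bundles $E_1,E_2$ on $Z$, a bundle $E_0$ on $\partial Z$, and an isomorphism $u\colon E_1|_{\partial Z}\oplus E_0\to E_2|_{\partial Z}\oplus E_0$. Its class is
\[ [E_1,E_2,E_0,u]:=[E_1\oplus F,\,E_2\oplus F,\,u\oplus1_{E_0'}], \]
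where $F$ is a bundle on $Z$ with a decomposition $F|_{\partial Z}=E_0\oplus E_0'$. Two choices of $F$ give the same class, as one sees by passing to their sum and rotating the two copies of $E_0$ into each other.

\subsection{The relative higher index}\label{sec:index}
Let $\phi\colon\Lambda\to\Gamma$ be a homomorphism of countable groups. Suppose we are given a $\Gamma$-covering $\tilde X\to X$, a $\Lambda$-covering $\tilde Y\to Y$ and an identification $\tilde Y\times_\Lambda\Gamma=\tilde X|_Y$. For the pair of fundamental groups we take the universal coverings. For the pair $(\Gamma,\phi(\Lambda))$ we replace $\tilde Y$ by $\tilde Y/\ker\phi$.

Choose sections of $\tilde Y$ over the sets $U_\alpha\cap Y$, and extend their images to sections of $\tilde X$ over the $U_\alpha$. The transition functions $\lambda_{\alpha\beta}\in\Lambda$ and $\gamma_{\alpha\beta}\in\Gamma$ give the Mishchenko projections
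\begin{align*}
P_\cV&:=(\eta_\alpha\eta_\beta\gamma_{\alpha\beta})_{\alpha,\beta}\in C(X,\bM_I(C^*\Gamma)),\\
P_\cW&:=(\eta_\alpha\eta_\beta\lambda_{\alpha\beta})_{\alpha,\beta}\in C(Y,\bM_I(C^*\Lambda)),
\end{align*}
and $\phi(P_\cW)=P_\cV|_Y$. For a representation $\pi\colon\Gamma\to\mathrm U(P)$, the flat bundle $E_\pi:=\tilde X\times_\pi P$ is identified with $\im\pi(P_\cV)$ by sending a vector $z\in P$ in the $\beta$-th chart to $(\eta_\alpha\pi(\gamma_{\alpha\beta})z)_\alpha\in P^I$. The same holds on $Y$. Under these identifications an intertwiner $u$ of two representations acts as $u\otimes1_I$.

Define $r\colon Z\to[0,1]$ by $r(y,\tau):=\tau-1$ on $Y\times[1,2]$ and $r:=0$ elsewhere. Put $r_s:=\min\{1,r+s\}$ for $s\in[0,1]$. Let $\cJ\subset C_0(Z^\circ)\otimes C\phi$ be the ideal of elements whose $C^*\Lambda$-component vanishes on $X$. The \emph{relative Mishchenko class} $\ell$ of \cite[Section 3]{KubI} is the class of the odd Kasparov cycle with module $(P_\cW,P_\cV)\cJ^I$ and operator $(2r-1,2r_s-1)$. Up to sign, the standard isomorphism $\KK_1(\bC,B)\cong\K_1(B)$ takes a cycle with self-adjoint operator $T$ to the class of $\ee((1+T)/2)$. Thus
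\begin{equation}\label{eq:ell}
\ell=\big[\big(\ee(rP_\cW),\,(\ee(r_sP_\cV))_{s\in[0,1]}\big)\big]\in\K_1(C_0(Z^\circ)\otimes C\phi),
\end{equation}
where $rP_\cW$ is extended by zero to $Z$.

\begin{defn}[{\cite[Definition 3.3]{KubI}}]
The \emph{relative higher index} of $\xi\in\K_j(X,Y)$ is $\mu^{\Gamma,\Lambda}(\xi):=\langle\ell,\xi\rangle\in\K_{j+1}(C\phi)$.
\end{defn}

This is the definition adopted in \cite{KubII}. It agrees with that of \cite{CWY} by \cite[Section 4]{KubI}.

\subsection{Almost flat bundles and K-area}
The following notions are those of \cite[Section 3]{KubAM}.

\begin{defn}
Let $0<\varepsilon<1$. An \emph{$\varepsilon$-flat stably relative bundle} $\fv$ with fiber $(P,Q)$ consists of
\begin{itemize}
\item two continuous $\mathrm U(P)$-valued cocycles $v^1_{\alpha\beta}$, $v^2_{\alpha\beta}$ on $\cU$,
\item a continuous $\mathrm U(Q)$-valued cocycle $v^0_{\alpha\beta}$ on $\cU|_Y$, and
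\item unitaries $u_\alpha\in\mathrm U(P\oplus Q)$,
\end{itemize}
such that, wherever the terms are defined,
\begin{gather}
\|v^i_{\alpha\beta}(x)-v^i_{\alpha\beta}(x')\|<\varepsilon\qquad(i=0,1,2),\label{eq:flat1}\\
\|u_\alpha(v^1_{\alpha\beta}\oplus v^0_{\alpha\beta})(y)u_\beta^*-(v^2_{\alpha\beta}\oplus v^0_{\alpha\beta})(y)\|<\varepsilon.\label{eq:flat2}
\end{gather}
The word ``stably'' is omitted if $Q=0$.
\end{defn}

Let $E_i$ be the bundle defined by $v^i$. Through the $\alpha$-th charts, $u_\alpha$ is a unitary bundle map $E_1\oplus E_0\to E_2\oplus E_0$ over $U_\alpha\cap Y$. By \eqref{eq:flat2} these maps differ by less than $1$ on overlaps. Hence $\sum\eta_\alpha^2u_\alpha$ is invertible, and we put
\[ [\fv]:=\Big[E_1,E_2,E_0,\sum\eta_\alpha^2u_\alpha\Big]\in\K^0(X,Y;A). \]
This class is natural in the coefficient algebra.

\begin{defn}
A class $\xi\in\K_*(X,Y)$ has \emph{infinite (stably) relative C*-K-area} if, for arbitrarily small $\varepsilon$, some $\varepsilon$-flat (stably) relative bundle $\fv$ over some C*-algebra $A_\varepsilon$ satisfies $\langle[\fv],\xi\rangle\neq0$ in $\K_*(A_\varepsilon)$.
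\end{defn}

\begin{rmk}
For small $\varepsilon$, our $[\fv]$ is the class used in \cite[Subsection 2.3]{KubII}, although it is presented differently in two respects. First, Kubota uses a unitary bundle map which is $C\varepsilon$-close to each $u_\alpha$, where $C$ depends only on $\cU$. The segment from this map to $\sum\eta_\alpha^2u_\alpha$ consists of isomorphisms. Second, he writes $[E_1,E_2,E_0,u]$ as a Kasparov cycle, with $E_0$ placed on the open collar and an operator which passes from $1_{E_0}$ at the inner end to $u$ at the outer end. This construction is additive and gives zero on $(0,0,E_0',1)$. If $E_0$ extends to a bundle $F$, then extending the operator by $1_F$ preserves its class and yields a compact perturbation of the usual cycle for $[E_1\oplus F,E_2\oplus F,u]$.
\end{rmk}

\section{Relative index pairing through the double}
We first prove the relative version of \eqref{eq:closed}, and then deduce the main theorem from it.

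\subsection{Index pairing with flat stably relative bundles}
Let $\phi$, $\tilde X$ and $\tilde Y$ be as in Subsection \ref{sec:index}.

\begin{defn}
A \emph{stably relative representation} $\boldsymbol\pi=(\pi_1,\pi_2,\pi_0,u)$ of $(\Gamma,\Lambda)$ consists of representations $\pi_1,\pi_2\colon\Gamma\to\mathrm U(P)$ and $\pi_0\colon\Lambda\to\mathrm U(Q)$, and a unitary $u\in\mathrm U(P\oplus Q)$, such that
\begin{equation}\label{eq:intertwine}
u\big(\pi_1(\phi(a))\oplus\pi_0(a)\big)u^*=\pi_2(\phi(a))\oplus\pi_0(a)\qquad(a\in C^*\Lambda).
\end{equation}
\end{defn}

Such a representation has a class $[\boldsymbol\pi]:=[E_{\pi_1},E_{\pi_2},E_{\pi_0},u]$. In terms of the projections $p_1:=\pi_1(P_\cV)$, $p_2:=\pi_2(P_\cV)$ and $p_0:=\pi_0(P_\cW)$, it is
\begin{equation}\label{eq:class}
[\boldsymbol\pi]=[\im p_1,\im p_2,\im p_0,u\otimes1_I]\in\K^0(X,Y;A).
\end{equation}

It also gives a loop of $\ast$-homomorphisms. Enlarge $Q$ by a summand $P\oplus Q$, extend the $\ast$-homomorphism $\pi_0\colon C^*\Lambda\to\bB(Q)$ by zero, and replace $u$ by $u\oplus u^*$. This preserves \eqref{eq:intertwine} and \eqref{eq:class}, and the new $u$ is connected to $1$. Choose a path of unitaries $(u_t)_{t\in[-1,1]}$ with $u_{-1}=1$ and $u_t=u$ for $t\geq0$. For $(a,b)\in C\phi$ put
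\[
\Pi(a,b)(t):=\begin{cases}
u_t\big(\pi_1(b_{-t})\oplus\pi_0(a)\big)u_t^* & t\in[-1,0],\\
\pi_2(b_t)\oplus\pi_0(a) & t\in[0,1].
\end{cases}
\]
The two lines agree at $t=0$ by \eqref{eq:intertwine}, and the value at both $t=-1$ and $t=1$ is $0\oplus\pi_0(a)$. So we have a $\ast$-homomorphism
\[ \Pi\colon C\phi\to C(\bT)\otimes\bB(P\oplus Q). \]

\begin{thm}\label{thm:flat}
We have $\omega(\id\otimes\Pi)_*\ell=\pm[\boldsymbol\pi]$. Consequently, every $\xi\in\K_*(X,Y)$ satisfies
\[ \langle[\boldsymbol\pi],\xi\rangle=\pm\,\omega\,\Pi_*\,\mu^{\Gamma,\Lambda}(\xi)\in\K_*(A). \]
\end{thm}

The proof rests on a lemma in which neither groups nor flatness appear.

\begin{lem}\label{lem:double}
Let $p_1,p_2\in C(Z,\bB(P))$ and $p_0\in C(\partial Z,\bB(Q))$ be projections, and let $(u_t)_{t\in[-1,1]}$ be a path in $\mathrm U(P\oplus Q)$ with $u_{-1}=1$. Let $h=(h_t)_{t\in[-1,1]}$ be a path of self-adjoint elements of $C(Z,\bB(P\oplus Q))$ such that
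\begin{equation}\label{eq:boundary}
h_t|_{\partial Z}=u_t(p_1\oplus p_0)u_t^*,\qquad h_{-1}=p_1\oplus k,\qquad h_1=p_2\oplus k
\end{equation}
for some $k\in C(Z,\bB(Q))$. Then $\ee(h)$ defines a class in $\K_1(C_0(Z^\circ)\otimes C(\bT)\otimes A)$, and
\[ \omega[\ee(h)]=\pm[\im p_1,\im p_2,\im p_0,u_1]. \]
\end{lem}

\begin{proof}
The first claim holds because $\ee(h_t)=1$ on $\partial Z$ and $\ee(h_{-1})=1\oplus\ee(k)=\ee(h_1)$. On $\partial Z$, the conditions \eqref{eq:boundary} give $k=p_0$ and $u_1(p_1\oplus p_0)u_1^*=p_2\oplus p_0$. So the class $x:=[\im p_1,\im p_2,\im p_0,u_1]$ is defined.

Suppose first that $k$ is a projection, and put $F_i:=\im(p_i\oplus k)$, so that $x=[F_1,F_2,u_1]$. Then $h|_D$ is a projection. Its image is $F_1\cup_{u_1}F_2$, since $u_t$ identifies $F_1|_{\partial Z}$ with the image over $\partial Z\times\{t\}$. Consider the exponential map
\[ \delta\colon\K_0(C(D)\otimes A)\to\K_1(C_0(Z^\circ\times(-1,1))\otimes A) \]
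of the pair $(Z\times[-1,1],D)$. It sends the class of a projection to the class of $\ee(\,\cdot\,)$ of any self-adjoint extension. It kills $[\pr^*F_2]$, which extends to the cylinder. By \eqref{eq:diff},
\[ [\ee(h)]=\delta[F_1\cup_{u_1}F_2]=\delta\iota(x). \]
By naturality, $\delta\iota$ is the exponential map of the pair $(Z^\circ\times[-1,1),Z^\circ\times\{-1\})$, which is the Bott map up to sign. Hence $\omega[\ee(h)]=\pm x$.

In general, replace $Q$, $h_t$, $u_t$, $p_0$ and $k$ by
\[ Q\oplus Q,\quad h_t\oplus(1-k),\quad u_t\oplus1,\quad p_0\oplus(1-p_0),\quad k\oplus(1-k). \]
This preserves \eqref{eq:boundary} and $x$. It adds a constant loop to $\ee(h)$, so it also preserves $\omega[\ee(h)]$. The new $p_0$ is homotopic through projections to the constant $1\oplus0$, by a rotation. Running this homotopy along the collar extends $p_0$ to a projection $k'$ on $Z$. As $k'=k$ on $\partial Z$, the paths
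\[ h_t+\theta\,(0\oplus(k'-k)),\qquad\theta\in[0,1], \]
all satisfy \eqref{eq:boundary}, with $k+\theta(k'-k)$ in place of $k$. Their exponentials therefore have the same class, and $\theta=1$ is the case already treated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
For a real function $f$ and a projection $p$ we have $\ee(fp)=1+(\ee(f)-1)p$. So the unital extension of $\id\otimes\Pi$ takes the unitary in \eqref{eq:ell} to $\ee(h)$, where
\[
h_t=\begin{cases}
u_t(r_{-t}\,p_1\oplus rp_0)u_t^* & t\in[-1,0],\\
r_t\,p_2\oplus rp_0 & t\in[0,1],
\end{cases}
\]
and $u_t$ acts on $P^I\oplus Q^I$ as $u_t\otimes1_I$. On the collar we have $u(p_1\oplus p_0)u^*=p_2\oplus p_0$ by \eqref{eq:intertwine}. Moreover $r_s=1$ on $\partial Z$ for all $s$, and $r_1=1$ on $Z$. Hence $h$ satisfies \eqref{eq:boundary} with $k=rp_0$. Lemma \ref{lem:double} and \eqref{eq:class} give the first formula. Pairing it with $\xi$ gives the second, because the pairing commutes with $\Pi_*$ and, up to sign, with $\omega$.
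\end{proof}

\subsection{The relative Hanke--Schick theorem}
For a compact spin manifold $M$ with boundary $N$, the case $(X,Y)=(M,N)$ and $\xi=[M,N]$ of the next theorem is \cite[Theorem 3.5]{KubII}.

\begin{thm}\label{thm:main}
Let $\Gamma:=\pi_1(X)$ and $\Lambda:=\pi_1(Y)$, let $\phi$ be induced by the inclusion, and let $\xi\in\K_*(X,Y)$.
\begin{enumerate}
\item If $\xi$ has infinite stably relative C*-K-area, then $\mu^{\Gamma,\Lambda}(\xi)\neq0$.
\item If $\xi$ has infinite relative C*-K-area, then $\mu^{\Gamma,\phi(\Lambda)}(\xi)\neq0$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) For each $n\geq3$ choose a $\frac1n$-flat stably relative bundle $\fv_n$, with fiber $(P_n,Q_n)$ over $A_n$, such that $\langle[\fv_n],\xi\rangle\neq0$. Let $B_n:=\bB(P_n\oplus Q_n)$ and let $q_n\in B_n$ be the projection onto $Q_n$. The same cocycles and unitaries form a bundle over $B_n$ with fiber $((1-q_n)B_n,q_nB_n)$. The corner embedding $B_n\to\bM_m(A_n)$ takes its class to the original one. We may therefore regard $\fv_n$ as a bundle over $B_n$, with $\langle[\fv_n],\xi\rangle\neq0$ in $\K_*(B_n)$.

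Put $B:=\prod B_n$, $J:=\bigoplus B_n$ and $q:=(q_n)$. Each sequence of transition functions $(v^i_{n,\alpha\beta})_n$ is a norm-continuous $B$-valued function, because its $n$-th term is continuous and varies by less than $\frac1n$. So the $\fv_n$ are the components of a $\frac12$-flat stably relative bundle $\fv$ over $B$ with fiber $((1-q)B,qB)$. By naturality, every component of $\langle[\fv],\xi\rangle\in\K_*(B)$ is non-zero. Hence this class does not come from $\K_*(J)=\bigoplus\K_*(B_n)$. By exactness, the reduction $\bar\fv$ of $\fv$ modulo $J$ satisfies
\[ \langle[\bar\fv],\xi\rangle\neq0\quad\text{in }\K_*(B/J). \]

By \eqref{eq:flat1} the transition functions of $\bar\fv$ are constant, so its three bundles are flat. By \eqref{eq:flat2} its unitaries $u_\alpha$ are the local expressions of a single parallel isomorphism, which therefore equals $\sum\eta_\alpha^2u_\alpha$. Let $\pi_1,\pi_2,\pi_0$ be the monodromies at a base point in $Y$, and let $u$ be the value of the parallel isomorphism there. Then $\boldsymbol\pi=(\pi_1,\pi_2,\pi_0,u)$ is a stably relative representation with $[\boldsymbol\pi]=[\bar\fv]$. Theorem \ref{thm:flat} now shows that $\mu^{\Gamma,\Lambda}(\xi)\neq0$.

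(2) Here we can take every $Q_n$ to be zero, so that $\pi_0$ is absent. Then \eqref{eq:intertwine} says that $u$ intertwines $\pi_1$ and $\pi_2$ on $\phi(\Lambda)$. Thus $\boldsymbol\pi$ is also a stably relative representation of $(\Gamma,\phi(\Lambda))$, with the same class. Apply Theorem \ref{thm:flat} to this pair.
\end{proof}

\end{document}
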